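\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,shuffle}
\usepackage[T1]{fontenc}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\dm}{\mathfrak{dm}_0}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\swapop}{\operatorname{swap}}
\newcommand{\muop}{\operatorname{mu}}
\newcommand{\pal}{\operatorname{pal}}
\newcommand{\dupal}{\operatorname{dupal}}
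\newcommand{\tal}{\operatorname{tal}}
\newcommand{\til}{\operatorname{til}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Kxy}{K\langle\!\langle x,y\rangle\!\rangle}

\title[Trigonometric bisymmetrals]{Trigonometric bisymmetrals\\ and the double shuffle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 17B01}
\keywords{moulds, flexion units, bisymmetrality, double shuffle relations, Drinfeld associators}

\begin{document}

\begin{abstract}
\'Ecalle's bisymmetral mould pal is built from the flexion unit \(1/u\).  We study the bisymmetral moulds built in the same way from the cotangent, which is a flexion unit only up to a constant.  We determine all of them and show that they are parametrized explicitly by the solutions of the regularized double shuffle relations.  In particular, pal has a rational trigonometric deformation in all lengths, and up to scaling it is the only polar bisymmetral which admits a trigonometric deformation.
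\end{abstract}

\maketitle

\section{Introduction}

A mould is bisymmetral if both the mould and its swap satisfy the shuffle relations.  The basic example is \'Ecalle's mould pal \cite{Ec1}, on which his treatment of the double shuffle relations of multiple zeta values rests.  In this note we solve the existence and classification problem for its trigonometric analogues.

The components of pal are polynomials in the functions \(1/(u_i+\cdots+u_j)\).  Its bisymmetrality comes from the three-term identity for \(1/u\), and it extends to every function satisfying this identity, that is, to every flexion unit (see \cite{Ec2,Sc1,Kaw1,Kaw2}).  There are many other polar bisymmetrals \cite{Ec2}.  The function
\[
 q(u)=\frac12\coth\frac u2
\]
just fails to be a flexion unit, since
\begin{equation}\label{eq:tripartite}
 q(u_1)q(u_2)+q(u_2)q(u_3)+q(u_3)q(u_1)=-\frac14
 \qquad(u_1+u_2+u_3=0).
\end{equation}
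\'Ecalle describes a trigonometric counterpart tal of pal and connects trigonometric bisymmetrals with Drinfeld associators \cite{Ec1,Ec2}.  Because of the constant in \eqref{eq:tripartite}, the general theory of flexion units does not cover this case.  We are not aware of a published proof of existence in all lengths, nor of a determination of all trigonometric bisymmetrals.

Let \(K\) be a field of characteristic zero.  Trigonometric moulds over \(K\) are defined in Section~\ref{sec:moulds}.  As usual, the shuffle relations for the swap are required only up to a constant mould.  We write \(\DMR_\mu(K)\) for Racinet's set \cite{Rac} of solutions of the regularized double shuffle relations, in which \(\mu\in K\) plays the role of \(2\pi i\), and \(\dm\) for the double shuffle Lie algebra over \(K\).  In Definition~\ref{def:S} we attach a mould \(S_{\lambda,\mu,\varphi}\) to \(\lambda,\mu\in K\) and \(\varphi\in\DMR_\mu(K)\) by an explicit recursion.  The classification is as follows.

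\begin{thmA}\label{thm:A}
\begin{enumerate}[(i)]
\item The map \((\lambda,\mu,\varphi)\mapsto S_{\lambda,\mu,\varphi}\) is a bijection from the set of triples with \(\lambda,\mu\in K\) and \(\varphi\in\DMR_\mu(K)\) onto the set of trigonometric bisymmetrals over \(K\).
\item For \(n\geq2\), the space of trigonometric bialternals of length \(n\) is isomorphic to the weight-\(n\) part of \(\dm\).
\end{enumerate}
\end{thmA}

The parameters \(\lambda\) and \(\mu\) only record the component of length one.  The \emph{polar part} of a trigonometric mould \(S\) has the components \(\lim_{\varepsilon\to0}\varepsilon^rS_r(\varepsilon u_1,\ldots,\varepsilon u_r)\).  Our second theorem identifies the polar parts which occur.

\begin{thmA}\label{thm:B}
\begin{enumerate}[(i)]
\item The polar part of every trigonometric bisymmetral is \((\mu^r\pal_r)_{r\geq0}\) for some \(\mu\in K\).
\item There is a trigonometric bisymmetral \(\tal\) over \(\QQ\) with polar part \(\pal\) such that
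\[
 \tal_r(-u_1,\ldots,-u_r)=(-1)^r\tal_r(u_1,\ldots,u_r)\qquad(r\geq0).
\]
Its swap \(\til\) becomes symmetral after left multiplication by the constant mould with generating series \(\bigl(\sinh(y/2)/(y/2)\bigr)^{1/2}\).
\end{enumerate}
\end{thmA}

By the parity in (ii), the function \((2ic)^r\tal_r(2icu_1,\ldots,2icu_r)\) is a rational polynomial in \(c^2\) and in the functions \(c\cot c(u_j+\cdots+u_k)\), and it reduces to \(\pal_r\) at \(c=0\).  We use \'Ecalle's name for any mould with the properties in (ii), and we do not claim that our normalization of the constant terms agrees with his.

Every associator satisfies the double shuffle relations \cite{Fu} and therefore gives a trigonometric bisymmetral.  By Theorem~\ref{thm:A}, all trigonometric bisymmetrals arise in this way if and only if \(\dm\) equals the Grothendieck--Teichm\"uller Lie algebra \(\grt\) (Corollary~\ref{cor:associators}).  We do not prove this equality, which is a well-known open conjecture.  Naef and Willwacher \cite{NW} verified it up to weight \(29\), so the correspondence with associators holds up to length \(29\).

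The proof of Theorem~\ref{thm:A} has two parts.  For existence, we observe that a trigonometric mould is determined by its values at infinity, one for each ordering of the variables.  In Section~\ref{sec:swap} we identify these values, for the swap of \(S_{\lambda,\mu,\varphi}\), with constant terms of Birkhoff factors of symmetral elements.  This uses the theorem of Enriquez and Furusho \cite{EF}, Schneps \cite{Sc2} and Kawamura \cite{Kaw2} that double shuffle derivations are special.  The recursion defining \(S_{\lambda,\mu,\varphi}\) is close in spirit to the iterated use of an associator in \cite{AET} and to Enriquez's construction of elliptic associators \cite{En}.  For completeness of the list, we show in Section~\ref{sec:poles} that a trigonometric bialternal of length \(n\) has poles only along \(u_i=0\) and \(u_1+\cdots+u_n=0\).  This is where the constant in \eqref{eq:tripartite} is needed.

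\section{Trigonometric moulds and their values at infinity}\label{sec:moulds}

A \emph{mould} is a family \(M=(M_r)_{r\geq0}\) with \(M_r\in K(e^{u_1},\ldots,e^{u_r})\).  We regard it as a function on words in the variables and extend it linearly.  It is \emph{alternal} if \(M_0=0\) and \(M(I\shuffle J)=0\) for all nonempty words \(I,J\).  It is \emph{symmetral} if \(M_0=1\) and \(M(I\shuffle J)=M(I)M(J)\).  Words which are shuffled always consist of distinct letters and have no letter in common.  We put
\begin{align*}
 \muop(M,N)(w)&=\sum_{w=IJ}M(I)N(J),\\
 \swapop(M)(v_1,\ldots,v_r)&=M_r(v_r,v_{r-1}-v_r,\ldots,v_1-v_2).
\end{align*}
A mould is \emph{constant} if all its components lie in \(K\).

Write
\[
 h(u)=\frac1{e^u-1}=q(u)-\frac12,\qquad\text{so that}\qquad h(u)+h(-u)=-1.
\]
For a set or a word \(I\) of variables, \(u_I\) denotes their sum.

\begin{dfn}\label{def:trig}
Let \(\cT_r\) be the \(K\)-span of the products \(\prod_{I\in\mathcal I}h(u_I)\), where \(\mathcal I\) is a set of intervals in \(u_1,\ldots,u_r\) which are pairwise nested or disjoint and whose sums \(u_I\) are linearly independent.  A mould \(M\) is \emph{trigonometric} if \(M_r\in\cT_r\) for all \(r\).

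A mould \(S\) is \emph{bisymmetral} if \(S\) is symmetral and \(\muop(C,\swapop(S))\) is symmetral for some constant mould \(C\).  An element \(M\in\cT_n\) is \emph{bialternal} if \(M\) is alternal and \(\swapop(M)+\kappa\) is alternal for some \(\kappa\in K\).
\end{dfn}

One obtains the same space \(\cT_r\) with \(q\) in place of \(h\).

\subsection{Paths}

For a word \(\alpha=v_1\cdots v_r\) and a further variable \(v_0\), called the \emph{root}, put
\[
 M(\alpha\mid v_0)=\swapop(M)(v_1-v_0,\ldots,v_r-v_0).
\]
We think of this as the value of \(M\) on the path \(v_1\to\cdots\to v_r\to v_0\).  The \emph{steps} \(v_1-v_2,\ldots,v_r-v_0\) of the path are the variables \(u_r,\ldots,u_1\).  Reversing words does not affect alternality or symmetrality.  To follow the direction of paths, we write
\[
 MN:=\muop(N,M).
\]
A product of functions \(h(v_i-v_j)\) defines a graph with the edges \(\{v_i,v_j\}\).  In these terms, \(\cT_r\) is spanned by the noncrossing forests on the vertices \(v_1,\ldots,v_r,v_0\) of a convex polygon.

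All poles of a forest product are simple.  We write \(\Res_{u=0}f\) for the restriction of \((e^u-1)f\) to \(u=0\), and \(\Res_{v_i=v_j}\) for \(\Res_{v_i-v_j=0}\).  Taking a residue contracts an edge of the forest.  If the forest is noncrossing, the result is a product of two noncrossing forests, one on each side of that edge.

Let \(x,y,z\) be the moulds concentrated in length one with values \(h(u_1)\), \(1\) and \(h(u_1)+1\), so that \(z=x+y\).  The monomials in \(x,y\) are linearly independent, and we regard \(\Kxy\) as an algebra of moulds.  The Lie series are exactly its alternal elements, and group-like series are symmetral.  The constant moulds are the series \(C(y)\), and
\[
 \swapop(C(y)M)=\muop(C(y),\swapop(M)).
\]
Finally, define
\[
 (\tau M)_r=e^{u_1+\cdots+u_r}M_r,\qquad (RM)_r=h(u_1+\cdots+u_r)M_r.
\]
The map \(\tau\) is an algebra automorphism with \(\tau x=z\), and \(R\) inverts \(\tau-1\) on moulds with \(M_0=0\).

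\subsection{Values at infinity}

Let \(\prec\) be a total order on a finite set of variables \(v_i\).  Substitute \(T^{k}\) for \(e^{v_i}\), where \(k\) is the rank of \(v_i\), and let \(T\to\infty\).  Then \(h(v_i-v_j)\) tends to \(-1\) if \(v_i\prec v_j\) and to \(0\) otherwise.  We call the limit of a polynomial in the \(h(v_i-v_j)\) its \emph{value at} \(\prec\).  The next lemma is a trigonometric form of the description of Heaviside functions by Varchenko and Gelfand \cite{VG}.

\begin{lem}\label{lem:forest}
A linear combination of forest products, crossing or not, vanishes if its values at all orders vanish.
\end{lem}

\begin{proof}
We use induction on the number of variables.  As a function of \(e^{v_n}\), such a combination \(f\) is finite at \(0\) and \(\infty\) and has only simple poles.  Hence
\[
 f=f_\infty+\sum_{i\ne n}h(v_n-v_i)f_i,\qquad f_i=\Res_{v_n=v_i}f,
\]
where \(f_\infty\) and the \(f_i\) are combinations of forest products in the remaining variables.  Fix an order on these variables.  Placing \(v_n\) at the top shows that \(f_\infty\) has value zero.  Moving \(v_n\) past \(v_i\) shows that \(f_i\) has value zero.
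\end{proof}

Fix \(0\leq m\leq N\) and the order
\begin{equation}\label{eq:order}
 v_1\prec\cdots\prec v_m\prec v_0\prec v_{m+1}\prec\cdots\prec v_N.
\end{equation}
Let \(\cA\) be the quotient of \(K\langle e_1,\ldots,e_N\rangle\) by the words with a repeated letter.  Let \(\cA^{(2)}\) be the quotient of \(\cA\otimes\cA\) by the pairs of words with a common letter.  There is an algebra homomorphism \(\Delta:\cA\to\cA^{(2)}\) with \(\Delta(e_i)=e_i\otimes1+1\otimes e_i\).  An element \(g\) with constant term \(1\) is called \emph{symmetral} if \(\Delta(g)=g\otimes g\).  These elements form a group, also after extension of scalars.

For a trigonometric mould \(M\), let \([M]\in\cA\) be the element in which \(e_{i_1}\cdots e_{i_r}\) has as coefficient the value of \(M(v_{i_1}\cdots v_{i_r}\mid v_0)\) at \eqref{eq:order}.  Both sides of a shuffle relation for \(\swapop(M)\) are combinations of forest products.  Lemma~\ref{lem:forest} therefore gives
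\begin{equation}\label{eq:criterion}
 \swapop(M)\text{ is symmetral}\quad\Longleftrightarrow\quad
 [M]\text{ is symmetral for all }m\leq N.
\end{equation}

We have \(\cA=K\oplus\cA^-\oplus\cA^+\), where \(\cA^-\) and \(\cA^+\) are spanned by the words whose first letter has index \(\leq m\) and \(>m\), respectively.  Let \(\pr_-\) be the projection onto \(\cA^-\), and put \(e_-=\sum_{i\leq m}e_i\) and \(e_+=\sum_{i>m}e_i\).  Let \(\Kxy\) act on \(\cA\) by
\[
 y\cdot\xi=(e_-+e_+)\xi,\qquad x\cdot1=-e_-,\qquad
 x\cdot(e_j\xi)=-\sum_{i<j}e_ie_j\xi.
\]
Then \(z\cdot1=e_+\) and \(z\cdot(e_j\xi)=\sum_{i>j}e_ie_j\xi\).  In particular, \(x\) preserves \(\cA^-\) and \(z\) preserves \(\cA^+\).  The values of \(h\) give
\begin{equation}\label{eq:values}
 [fM]=f\cdot[M]\quad(f\in\Kxy),\qquad [RM]=-\pr_-[M].
\end{equation}

\section{Moulds attached to double shuffle solutions}\label{sec:construction}

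We use the sign conventions of \cite{KM}.  Let \(W=K\oplus\Kxy y\).  This algebra is topologically free on the elements \(x^{k-1}y\), \(k\geq1\).  Its harmonic coproduct \(\Delta_*\) is defined by the requirement that
\[
 Y(s)=1-\sum_{k\geq1}x^{k-1}y\,s^{-k}=(s-x)^{-1}(s-z)
\]
be group-like.  Let \(\pi:\Kxy\to W\) kill the words ending in \(x\), and put
\[
 C_\varphi=\exp\Bigl(\sum_{k\geq2}(\varphi\mid x^{k-1}y)\frac{y^k}k\Bigr).
\]
The set \(\DMR_\mu(K)\) consists of the group-like series \(\varphi\in\Kxy\) without linear terms such that \((\varphi\mid xy)=\mu^2/24\) and \(C_\varphi\pi(\varphi)\) is group-like for \(\Delta_*\).  The Lie algebra \(\dm\) vanishes in weights one and two.  In weight \(n\geq3\) it consists of the Lie polynomials \(\gamma\) of degree \(n\) for which \(\pi(\gamma)+(\gamma\mid x^{n-1}y)y^n/n\) is primitive for \(\Delta_*\).

We need the following known results.
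\begin{enumerate}[(a)]
\item The set \(\DMR_0\) is a pro-unipotent group whose Lie algebra is the completion of \(\dm\).  It acts freely and transitively on \(\DMR_\mu\) by \(g\circledast\varphi=\varphi(gxg^{-1},y)g\) \cite{Rac}.  In particular, for \(\varphi\in\DMR_\mu(K)\) and \(\gamma\in\dm\) of weight \(n\), some element of \(\DMR_\mu(K)\) equals \(\varphi+\gamma\) up to terms of degree \(>n\).
\item For \(g\in\DMR_0(K)\), the element \(gxg^{-1}+y\) is conjugate to \(z\) by a group-like series \cite{EF,Sc2,Kaw2}.
\item There is a Drinfeld associator \(\Phi\) over \(\QQ\) with parameter \(1\) and \(\Phi(-x,-y)=\Phi(x,y)\) \cite{Dr,BN}.  Every associator with parameter \(\mu\) lies in \(\DMR_\mu\) \cite{Fu}.
\end{enumerate}

Put \(E(s)=(1-e^{-\mu s})/\mu\), which means \(E(s)=s\) if \(\mu=0\).  The Bernoulli numbers are normalized by \(B_1=-1/2\).  The existence statement in the next lemma is the inertia-preserving property of \cite{EF,KM}.

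\begin{lem}\label{lem:psi}
For \(\varphi\in\DMR_\mu(K)\), there is a unique group-like series \(\psi\) with \(\psi(x,0)=1\) and
\begin{equation}\label{eq:psi}
 \psi E(z)\psi^{-1}=\varphi E(x)\varphi^{-1}+\varphi e^{-\mu x}\varphi^{-1}E(y).
\end{equation}
Its terms of degree \(\leq d\) depend only on \(\mu\) and on the terms of degree \(\leq d\) of \(\varphi\).  The part of \(\psi^{-1}\varphi\) which is linear in \(y\) equals
\begin{equation}\label{eq:linear-part}
 \sum_{r\geq1}\frac{B_r\mu^r}{r!}\ad_x^{r-1}(y).
\end{equation}
\end{lem}

\begin{proof}
For \(\mu\neq0\), equation \eqref{eq:psi} is equivalent to
\begin{equation}\label{eq:psi-exp}
 \psi e^{\mu z}\psi^{-1}=e^{\mu y}\varphi e^{\mu x}\varphi^{-1}.
\end{equation}
The associator in (c) satisfies \(\Phi(x,y)\Phi(y,x)=1\) and the hexagon equations
\[
 e^{\pm x/2}\,\Phi(-z,x)\,e^{\mp z/2}\,\Phi(y,-z)\,e^{\pm y/2}\,\Phi(x,y)=1.
\]
Eliminating \(\Phi(-z,x)\) and rescaling shows that
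\begin{equation}\label{eq:psi-associator}
 \varphi=\Phi(\mu x,\mu y),\qquad \psi=e^{\mu y/2}\Phi(-\mu z,\mu y)
\end{equation}
satisfy \eqref{eq:psi}.  By (a), every other element of \(\DMR_\mu(K)\) is obtained from this \(\varphi\) by the action of some \(g\).  We apply the automorphism \(x\mapsto gxg^{-1}\), \(y\mapsto y\) to \eqref{eq:psi} and use (b).  This gives a group-like solution \(\psi\), and right multiplication by a suitable \(e^{\kappa z}\) achieves \(\psi(x,0)=1\).

In degree \(d+1\), equation \eqref{eq:psi} determines \([\psi_d,z]\) from the lower terms of \(\psi\) and the terms of degree \(\leq d\) of \(\varphi\).  This determines \(\psi_d\) up to a multiple of \(z^d\), which is fixed by \(\psi(x,0)=1\).

Let \(f\) and \(g\) be the parts of \(\varphi\) and \(\psi\) which are linear in \(y\), and put \(D=\ad_x\).  For \(\mu=0\) we get \(f=g\) from \eqref{eq:psi}.  Otherwise \eqref{eq:psi-exp} gives
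\[
 (1-e^{\mu D})g+\frac{e^{\mu D}-1}{D}y=\mu y+(1-e^{\mu D})f,
\]
so \(f-g=\bigl(\mu/(e^{\mu D}-1)-1/D\bigr)y\).  This is \eqref{eq:linear-part}.
\end{proof}

\begin{dfn}\label{def:S}
Let \(\lambda,\mu\in K\) and \(\varphi\in\DMR_\mu(K)\), and put \(\Psi=\psi^{-1}\varphi\).  Define the mould \(P\) by the recursion on length
\begin{equation}\label{eq:P}
 P=1+R\bigl((\Psi-1)P\bigr),
\end{equation}
and set
\[
 S_{\lambda,\mu,\varphi}=e^{\lambda y}\varphi P.
\]
\end{dfn}

Equivalently, \(P\) is the unique mould with \(P_0=1\) and \(\tau P=\Psi P\).  By \eqref{eq:linear-part},
\begin{equation}\label{eq:length-one}
 (S_{\lambda,\mu,\varphi})_1=\lambda-\frac\mu2h(u_1).
\end{equation}

\begin{prop}\label{prop:symmetral}
The mould \(S_{\lambda,\mu,\varphi}\) is trigonometric and symmetral.
\end{prop}

\begin{proof}
Products of trigonometric moulds are trigonometric.  Every word in \(\Psi-1\) contains \(y\), and this letter contributes a step without an edge.  Thus, inductively, \((\Psi-1)P\) is a combination of noncrossing forests in which \(v_1\) is not connected to \(v_0\).  The operator \(R\) adds the edge \(\{v_1,v_0\}\), and the result is again a noncrossing forest.

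For symmetrality, consider functions of pairs \((I,J)\) of words, multiplied by deconcatenating both words.  Since \(\Psi\) is symmetral, the functions \(P(I\shuffle J)\) and \(P(I)P(J)\) both solve
\[
 e^{u_I+u_J}F=(\Psi\otimes\Psi)F,\qquad F(\varnothing,\varnothing)=1.
\]
This equation determines \(F\) recursively.  Hence \(P\) is symmetral, and so is \(e^{\lambda y}\varphi P\).
\end{proof}

\section{Symmetrality of the swap}\label{sec:swap}

By Proposition~\ref{prop:symmetral}, the bisymmetrality of \(S_{\lambda,\mu,\varphi}\) is a consequence of the following theorem.

\begin{thm}\label{thm:swap}
The swap of \(C_\varphi S_{\lambda,\mu,\varphi}\) is symmetral.
\end{thm}

\subsection{Two generating series}

There are unique \(A_n,A'_n\in W\) with \(\varphi=\sum_nA_nx^n\) and \(\psi=\sum_nA'_nz^n\).  For a central variable \(s\), put
\[
 A(s)=\sum_{n\geq0}A_ns^n,\qquad A'(s)=\sum_{n\geq0}A'_ns^n,\qquad t=E(s).
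\]
Let \(\theta_s\) be the substitution \(x\mapsto x-s\), \(y\mapsto y\).  It fixes \(\varphi\), since \(\log\varphi\) is a series of commutators.  Therefore \(\varphi=\sum_n\theta_s(A_n)(x-s)^n\), and
\begin{equation}\label{eq:hurwitz}
 A(s)=\theta_s(\pi(\varphi)).
\end{equation}
Since \(\theta_s(Y(s'))=Y(s'+s)\), the map \(\theta_s\) commutes with \(\Delta_*\).  It follows that \(C_\varphi A(s)\) is group-like for \(\Delta_*\).

The next lemma is a form of Bouillot's reduction of multitangent functions \cite{Bo}.  The connection between that reduction and \eqref{eq:psi} is due to Kawamura and Maesaka \cite{KM}.  We give a direct proof of the version needed here.

\begin{lem}\label{lem:multitangent}
In the series \(H=A(s)Y(s)A'(s)^{-1}\), the empty word has coefficient \(1\) and every other word has a coefficient in \(t^{-1}K[t^{-1}]\).
\end{lem}

\begin{proof}
We work with series in \(x,y\) with coefficients in \(K((s))\), and call such a series \emph{regular} if all coefficients lie in \(K[[s]]\).  Put \(\mathsf x=\varphi E(x)\varphi^{-1}\), \(\mathsf z=\psi E(z)\psi^{-1}\) and
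\[
 \widetilde H=(t-\mathsf x)^{-1}(t-\mathsf z)
 =1-\sum_{n\geq0}t^{-n-1}\mathsf x^n(\mathsf z-\mathsf x).
\]
It suffices to show that \(H=\widetilde H\).  By \eqref{eq:psi}, all nonempty words in \(\widetilde H\) end in \(y\).

We have \(A(s)=\varphi+F\,(s-x)\) for a regular series \(F\) all of whose words contain \(y\).  Hence
\[
 (s-x)\varphi^{-1}A(s)=\bigl(1+(s-x)\varphi^{-1}F\bigr)(s-x).
\]
Moreover, \((E(s)-E(x))/(s-x)\) is a regular unit.  Therefore \((t-\mathsf x)A(s)=U_1(s-x)\) with a regular unit \(U_1\).  In the same way, \((t-\mathsf z)A'(s)=U_2(s-z)\) with a regular unit \(U_2\).  With \(U=U_1^{-1}U_2\) we obtain
\[
 G:=A(s)^{-1}\widetilde HA'(s)Y(s)^{-1}=(s-x)^{-1}U(s-x).
\]
All words in \(G-1\) end in \(y\), and
\[
 U-1=(s-x)(G-1)\sum_{n\geq0}x^ns^{-n-1}.
\]
Since \(U\) is regular, every coefficient of \((s-x)(G-1)\) lies in \(s^{n+1}K[[s]]\) for all \(n\).  Thus \(G=1\).
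\end{proof}

\subsection{Birkhoff factorization}

Fix the order \eqref{eq:order}.  An element \(w\in W\) acts on \(\cA\) as left multiplication by \(\iota(w)\), where \(\iota:W\to\cA\) is the algebra homomorphism given by
\[
 \iota(x^{k-1}y)=(-1)^{k-1}\sum_{i_1<\cdots<i_k}e_{i_1}\cdots e_{i_k}.
\]
This is the usual realization of noncommutative symmetric functions \cite{GKLLRT}.  We have
\[
 \iota(Y(s))=Y_-Y_+,\qquad
 Y_-=\prod_{i\leq m}\Bigl(1-\frac{e_i}s\Bigr),\qquad
 Y_+=\prod_{i>m}\Bigl(1-\frac{e_i}s\Bigr),
\]
with the factors in increasing order.  Each factor is symmetral.  Consequently
\begin{equation}\label{eq:iota-coproduct}
 \Delta\circ\iota=(\iota\otimes\iota)\circ\Delta_*.
\end{equation}
For \(\xi\in\cA\), expanding the resolvents gives
\begin{equation}\label{eq:resolvents}
\begin{aligned}
 (s-x)^{-1}\cdot1&=s^{-1}Y_-,&\qquad (s-x)^{-1}\cdot(e_-\xi)&=(1-Y_-)\xi,\\
 (s-z)^{-1}\cdot1&=s^{-1}Y_+^{-1},& (s-z)^{-1}\cdot(e_+\xi)&=(Y_+^{-1}-1)\xi.
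\end{aligned}
\end{equation}

The field \(K((s))\) is the direct sum of the subalgebras \(t^{-1}K[t^{-1}]\) and \(K[[s]]\).  By recursion on the length of words, every \(g\in\cA((s))\) in which the empty word has coefficient \(1\) factors uniquely as
\[
 g=g_-g_+,\qquad g_-\in1+t^{-1}\cA[t^{-1}],\qquad g_+\in\cA[[s]],
\]
where the empty word has coefficient \(1\) in both factors.  The same holds for \(\cA^{(2)}\).  By uniqueness, \(g_-\) and \(g_+\) are symmetral if \(g\) is.  This is the Birkhoff factorization familiar from \cite{CK}.

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
Since \(\iota(e^{\lambda y})\) is symmetral, we may assume \(\lambda=0\).  Factor the symmetral element
\[
 \iota(C_\varphi A(s))\,Y_-=g_-g_+
\]
and let \(\sigma\) be the value of \(g_+\) at \(s=0\).  Then \(\sigma\) is symmetral.  By \eqref{eq:criterion}, it is enough to prove
\begin{equation}\label{eq:birkhoff-value}
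 [C_\varphi\varphi P]=\sigma.
\end{equation}

Put \(\eta=g_+^{-1}\sigma\in1+s\cA[[s]]\), and write
\[
 \eta\,\frac{dt}t=\Bigl(\frac1s+\sum_{n\geq0}\eta_ns^n\Bigr)ds.
\]
Define
\[
 p=1-\sum_{n\geq0}x^n\cdot(e_-\eta_n)\in1+\cA^-,\qquad
 p'=1+\sum_{n\geq0}z^n\cdot(e_+\eta_n)\in1+\cA^+.
\]
By \eqref{eq:resolvents}, we have modulo \(\cA[[s]]\,ds\)
\[
 (s-x)^{-1}\cdot p\;ds\equiv Y_-\eta\,\frac{dt}t,\qquad
 (s-z)^{-1}\cdot p'\;ds\equiv Y_+^{-1}\eta\,\frac{dt}t.
\]
In the rest of this proof, \(\operatorname{res}\) is the usual residue of a formal differential at \(s=0\).  Since \(\varphi=\operatorname{res}A(s)(s-x)^{-1}ds\), we get
\[
 (C_\varphi\varphi)\cdot p
 =\operatorname{res}\,\iota(C_\varphi A(s))Y_-\eta\,\frac{dt}t
 =\operatorname{res}\,g_-\sigma\,\frac{dt}t=\sigma.
\]
The definition of \(H\) gives \(\iota(A'(s))Y_+^{-1}=\iota(H^{-1}A(s))Y_-\).  Hence, by Lemma~\ref{lem:multitangent},
\[
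 (C_\varphi\psi)\cdot p'
 =\operatorname{res}\,\iota(C_\varphi A'(s))Y_+^{-1}\eta\,\frac{dt}t
 =\operatorname{res}\,\iota(C_\varphi H^{-1}C_\varphi^{-1})\,g_-\sigma\,\frac{dt}t=\sigma.
\]
It follows that \(\Psi\cdot p=p'\), so that \(\pr_-(\Psi\cdot p)=0\).  This can be written as
\[
 p=1-\pr_-\bigl((\Psi-1)\cdot p\bigr).
\]
By \eqref{eq:values} and \eqref{eq:P}, the element \([P]\) satisfies the same recursion.  Thus \(p=[P]\), and \eqref{eq:birkhoff-value} follows.
\end{proof}

\section{The poles of a bialternal}\label{sec:poles}

The aim of this section is the following restriction on poles.

\begin{thm}\label{thm:poles}
A bialternal \(M\in\cT_n\) has poles only along \(u_i=0\), \(1\leq i\leq n\), and along \(u_1+\cdots+u_n=0\).
\end{thm}

In this section Greek letters denote words of vertices and capital Latin letters \(I,J,U,V\) denote words of steps.  We write \(i\) for the vertex \(v_i\), we omit the root when it is clear, and \(\bar\alpha\) is the reverse of \(\alpha\).  An element \(f\in\cT_k\) is \emph{\(v\)-alternal} if its swap is alternal, that is, if \(f(\alpha\shuffle\beta)=0\) for nonempty \(\alpha,\beta\).  Such a function satisfies the standard identities for the coefficients of a Lie polynomial \cite{Re}
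\begin{equation}\label{eq:lie}
 f(\alpha i\beta)=(-1)^{|\alpha|}f\bigl(i(\bar\alpha\shuffle\beta)\bigr)
 =(-1)^{|\beta|}f\bigl((\alpha\shuffle\bar\beta)i\bigr),\qquad
 f(\bar\alpha)=(-1)^{|\alpha|-1}f(\alpha).
\end{equation}
For \(k\geq2\), its sum over the cyclic rotations of a word vanishes.  The same facts hold for alternal functions of steps.

\subsection{Closed paths}

An element \(f\in\cT_k\), \(k\geq1\), can also be regarded as a function of the \(k+1\) steps of the closed path
\[
 v_0\to v_1\to\cdots\to v_k\to v_0,
\]
whose sum is zero.  Let \(\cZ_k\subseteq\cT_k\) be the subspace of elements which are alternal in these \(k+1\) steps, and put \(\cZ=\bigoplus_{k\geq1}\cZ_k\).  Reversing a closed path reverses and negates its steps.  Hence \(\cZ\) is stable under \(f(\alpha)\mapsto f(\bar\alpha)\).  The space \(\cZ_1\) is spanned by \(q(v_1-v_0)\).

We say that a function \emph{lies in \(\cZ\) as a function of \(\alpha\)} if it is a linear combination of functions \(f(\alpha)\), \(f\in\cZ\), with coefficients independent of \(\alpha\).  An \emph{inner pole} of \(f\in\cT_k\) is a pole of \(f(\alpha i\gamma j\beta)\) along \(v_i=v_j\) with \(\gamma\neq\varnothing\).

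\begin{lem}\label{lem:residues}
\begin{enumerate}[(i)]
\item Suppose that \(f\in\cT_k\) is alternal or lies in \(\cZ\).  For \(\gamma\ne\varnothing\), the residue \(\Res_{v_i=v_j}f(\alpha i\gamma j\beta)\) lies in \(\cZ\) as a function of \(\gamma\), with root \(v_i\).
\item Suppose that \(f\in\cZ\) has no inner poles.  For \(\alpha,\beta\neq\varnothing\), the residue \(\Res_{v_i=v_0}f(\alpha i\beta)\) lies in \(\cZ\otimes\cZ\).
\end{enumerate}
\end{lem}

\begin{proof}
Both residues are sums of products of noncrossing forests on the two sides of the contracted edge.  It remains to check the shuffle relations.

For (i), write the word of steps as \(UIV\), where \(I\) leads from \(v_i\) to \(v_j\).  Let \(I=I_1I_2\) with nonempty \(I_1,I_2\), and take the residue of \(f(UI_1V\shuffle I_2)=0\) along \(u_I=0\).  For an open path, a term has this pole only if the letters of \(I\) are consecutive.  For a closed path, the complementary letters could be consecutive instead.  This does not happen, because \(U\) and \(V\) are then nonempty and separated by \(I_1\).  We obtain \(\Res_{u_I=0}f(U(I_1\shuffle I_2)V)=0\), as required.

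For (ii), write the word of steps as \(IJ\), where \(I\) leads from \(v_0\) to \(v_i\), and let \(I=I_1I_2\) as before.  A term of \(f(I_1J\shuffle I_2)\) with a pole along \(u_I=0\) has the letters of \(J\) consecutive.  If some letter of \(I_2\) follows \(J\), this would be an inner pole.  Hence \(\Res_{u_I=0}f((I_1\shuffle I_2)J)=0\).  The argument for \(J\) is symmetric.
\end{proof}

The main step is the following statement about closed paths.

\begin{prop}\label{prop:closed}
Let \(f\in\cZ_k\), and suppose that \(f(\alpha\shuffle\beta)\) lies in \(\cZ\otimes\cZ\) for all nonempty \(\alpha,\beta\).  Then \(f\) is \(v\)-alternal.
\end{prop}

We prove it by induction on \(k\), using two consequences of the cases of smaller length.

\begin{lem}\label{lem:induction}
Assume Proposition~\ref{prop:closed} in all lengths \(<k\), and let \(f\in\cT_k\).
\begin{enumerate}[(i)]
\item If \(f(\alpha\shuffle\beta)\) lies in \(\cZ\otimes\cZ\) for all nonempty \(\alpha,\beta\), then it is \(v\)-alternal in \(\alpha\) and in \(\beta\).
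\item Suppose that \(f\) is alternal or lies in \(\cZ\), and that \(f+\kappa\) is \(v\)-alternal for some \(\kappa\in K\).  Then \(f\) has no inner poles.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), associativity and commutativity show that \(f((\alpha'\shuffle\alpha'')\shuffle\beta)\) lies in \(\cZ\) as a function of \(\alpha'\) and as a function of \(\alpha''\).  So the proposition applies to \(\alpha\mapsto f(\alpha\shuffle\beta)\).

For (ii), put \(\rho(\alpha;\gamma;\beta)=\Res_{v_i=v_j}f(\alpha i\gamma j\beta)\) for \(\gamma\ne\varnothing\).  The constant \(\kappa\) does not affect residues.  Shuffling \(\alpha i\gamma j\beta\) with a nonempty word \(\omega\) gives
\[
 \sum_{\omega=\omega_1\omega_2\omega_3}
 \rho(\alpha\shuffle\omega_1;\gamma\shuffle\omega_2;\beta\shuffle\omega_3)=0.
\]
By Lemma~\ref{lem:residues}(i) and induction on \(|\omega|\), the function \(\rho(\alpha;\gamma\shuffle\omega;\beta)\) lies in \(\cZ\) as a function of \(\gamma\).  By symmetry the same holds for \(\omega\).  The proposition now shows that \(\rho\) is \(v\)-alternal in its middle argument.

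Interchanging \(i\) and \(j\) changes the sign of the residue.  Moving \(j\) to the front of \(i\gamma j\beta\) by \eqref{eq:lie}, we find
\[
 \rho(\varnothing;\gamma;\beta)
 =(-1)^{|\gamma|}\sum_{\beta=\beta_1\beta_2}\rho(\varnothing;\bar\gamma\shuffle\beta_1;\beta_2)
 =(-1)^{|\gamma|}\rho(\varnothing;\bar\gamma;\beta)
 =-\rho(\varnothing;\gamma;\beta).
\]
Thus \(\rho(\varnothing;\gamma;\beta)=0\).  Moving \(i\) to the front of \(\alpha i\gamma j\beta\) expresses every \(\rho(\alpha;\gamma;\beta)\) through residues of this form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
The case \(k=1\) is empty.  Let \(k\geq2\), assume the result in smaller lengths, and suppose that \(f\) is not \(v\)-alternal.  By Lemma~\ref{lem:induction}(i),
\[
 f(\alpha\shuffle\beta)=\sum_{a,b}c_{ab}f_a(\alpha)f_b(\beta)\qquad(\alpha,\beta\neq\varnothing),
\]
where the \(f_a\in\cZ\) are linearly independent, homogeneous of lengths \(<k\) and \(v\)-alternal, and \((c_{ab})\) is a nonempty invertible symmetric matrix.  Each \(f_a\) is extended by zero to words of other lengths.  Put
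\[
 g(\omega)=\sum_{a,b}c_{ab}\sum_{\omega=\alpha\beta}f_a(\alpha)f_b(\beta).
\]
Then \(f-g/2\) is \(v\)-alternal and \(g(\bar\omega)=(-1)^kg(\omega)\).  By \eqref{eq:lie}, we get \(g(\omega)=f(\omega)+(-1)^kf(\bar\omega)\), and therefore
\begin{equation}\label{eq:g-closed}
 g\in\cZ_k.
\end{equation}
By Lemma~\ref{lem:induction}(ii), the \(f_a\) have no inner poles.  Hence \(g\) has none.

We next examine the poles at the root.  Put
\[
 \rho_a(\alpha;\beta)=\Res_{v_i=v_0}f_a(\alpha i\beta),\qquad
 m_a(\alpha)=\rho_a(\alpha;\varnothing),\qquad
 \rho(\alpha;\beta)=\Res_{v_i=v_0}g(\alpha i\beta).
\]
From now on \(\alpha,\alpha',\alpha''\) and \(\beta\) are nonempty.  By \eqref{eq:lie}, we have \(\rho_a(\alpha;\beta)=(-1)^{|\beta|}m_a(\alpha\shuffle\bar\beta)\), and this lies in \(\cZ\otimes\cZ\) by Lemma~\ref{lem:residues}(ii).  Lemma~\ref{lem:induction}(i), applied to \(m_a\), shows that it is \(v\)-alternal in both arguments.  In particular,
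\begin{equation}\label{eq:rho-a}
 \rho_a(\alpha;\beta)=-m_a(\alpha\shuffle\beta).
\end{equation}
The definition of \(g\) gives
\begin{equation}\label{eq:rho-g}
 \rho(\alpha;\beta)=\sum_{a,b}c_{ab}\Bigl(
 \sum_{\beta=\beta_1\beta_2}\rho_a(\alpha;\beta_1)f_b(\beta_2)
 +\sum_{\alpha=\alpha_1\alpha_2}f_b(\alpha_1)\rho_a(\alpha_2;\beta)\Bigr).
\end{equation}
The terms with \(\beta_1\ne\varnothing\) and the term with \(\alpha_2=\varnothing\) are \(v\)-alternal in \(\alpha\).  Writing
\[
 T(\alpha',\alpha'';\beta)=\sum_{a,b}c_{ab}\,m_a(\alpha'\shuffle\alpha'')f_b(\beta),
\]
we deduce from \eqref{eq:rho-a} and \eqref{eq:rho-g} that
\begin{equation}\label{eq:T}
 \rho(\alpha'\shuffle\alpha'';\beta)
 =T(\alpha',\alpha'';\beta)-T(\alpha'',\beta;\alpha')-T(\alpha',\beta;\alpha'').
\end{equation}
The right-hand side lies in \(\cZ\) as a function of \(\alpha'\) and of \(\alpha''\).  By \eqref{eq:g-closed} and Lemma~\ref{lem:residues}(ii), \(\rho(\alpha;\beta)\) lies in \(\cZ\) as a function of \(\alpha\).  The induction hypothesis therefore shows that \eqref{eq:T} vanishes.  Adding to it the identity obtained by interchanging \(\alpha'\) and \(\beta\) gives \(T=0\).

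Since the \(f_b\) are linearly independent and \((c_{ab})\) is invertible, it follows that \(m_a(\alpha'\shuffle\alpha'')=0\) for every \(a\).  Thus \eqref{eq:rho-a} vanishes, and \eqref{eq:rho-g} reduces to
\[
 \rho(\alpha;\beta)=\sum_{a,b}c_{ab}\bigl(m_a(\alpha)f_b(\beta)+f_b(\alpha)\rho_a(\varnothing;\beta)\bigr).
\]
The left-hand side and the second summand lie in \(\cZ\) as functions of \(\alpha\).  Hence \(m_a\in\cZ\) whenever \(f_a\) has length at least two.

Suppose that some \(f_a\) has length \(l\geq2\).  We have shown that it has poles only along the steps of its closed path.  For a step \(w\), alternality in the steps gives
\[
 f_a(IwJ)=(-1)^{|J|}f_a\bigl((I\shuffle\bar J)w\bigr).
\]
The residue of the right-hand side along \(w=0\) is \(\pm m_a\) evaluated on the steps \(I\shuffle\bar J\).  It vanishes if \(I\) and \(J\) are nonempty, since \(m_a\in\cZ\).  So only the first and the last step give poles.  With \(q_i=q(v_i-v_0)\), partial fractions as in Lemma~\ref{lem:forest} yield
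\[
 f_a=\kappa_0+\kappa_1q_1+\kappa_2q_l+\kappa_3q_1q_l .
\]
The sum over the rotations of \(v_1,\ldots,v_l\) vanishes, which gives \(\kappa_0=\kappa_3=0\) and \(\kappa_1=-\kappa_2\).  The sum over the rotations of the \(l+1\geq3\) steps \(w\) is then \(2\kappa_2\sum_wq(w)\).  It also vanishes, so \(f_a=0\), a contradiction.

Thus all \(f_a\) have length one.  Then \(k=2\), and \(g\) is a nonzero multiple of \(q(v_1-v_0)q(v_2-v_0)\).  By \eqref{eq:tripartite}, its sum over the rotations of the three steps is a nonzero constant.  This contradicts \eqref{eq:g-closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
By Proposition~\ref{prop:closed} and Lemma~\ref{lem:induction}(ii), \(M\) has no inner poles.  It remains to exclude a pole along \(v_i=v_0\) with \(1<i<n\).  Write the word of steps as \(UI\), where \(I\) leads from \(v_i\) to \(v_0\).  In \(M(U\shuffle I)=0\), only the terms \(M(U_1IU_2)\) with \(U=U_1U_2\) can have a pole along \(u_I=0\).  For \(U_2\neq\varnothing\) this would be an inner pole.  Hence \(M(UI)\) has no such pole either.
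\end{proof}

\begin{rem}
With \(1/u\) in place of \(q(u)\), the right-hand side of \eqref{eq:tripartite} is zero.  The polar version of Proposition~\ref{prop:closed} fails in length two, for the function \(1/((v_1-v_0)(v_2-v_0))\).
\end{rem}

\section{The classification}\label{sec:classification}

\begin{prop}\label{prop:bialternal}
Let \(n\geq2\) and let \(M\in\cT_n\) be bialternal.  There are unique Lie polynomials \(\gamma,\gamma'\) of degree \(n\) in \(x,y\) with
\begin{equation}\label{eq:normal-form}
 M=\gamma+R\gamma'.
\end{equation}
Moreover, \(\gamma\in\dm\), and \(\gamma=0\) implies \(M=0\).
\end{prop}

\begin{proof}
We first claim that an element \(f\in\cT_n\) with poles only along the \(n+1\) sides of its polygon is a combination of products of \(h\) over proper subsets of the sides.  This is clear for \(n=1\).  In general, the residue along \(u_1+\cdots+u_n=0\) is an element of \(\cT_{n-1}\) with the same property.  By induction it is the restriction of a polynomial \(\gamma'\) in \(x,y\) of degree \(n\) without the word \(x^n\).  As a function of each \(e^{u_i}\), the difference \(f-R\gamma'\) has at most a simple pole at \(1\) and is finite elsewhere, including \(0\) and \(\infty\).  It is therefore affine in each \(h(u_i)\), which proves the claim.

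By Theorem~\ref{thm:poles}, we obtain \eqref{eq:normal-form} with polynomials \(\gamma,\gamma'\).  Since \(x^n=R(z^n-x^n)\), we may assume that \(\gamma\) does not contain \(x^n\).  Under this condition the expression is unique.  Indeed, if \(\gamma+R\gamma'=0\), then \(F=\gamma\prod_i(e^{u_i}-1)\) and \((e^{u_1+\cdots+u_n}-1)F\) are both polynomials of degree at most one in each \(e^{u_i}\).  So \(F\) is constant and \(\gamma\in Kx^n\).  Applying this uniqueness to the shuffle relations of \(M\) shows that \(\gamma\) and \(\gamma'\) are alternal.  Hence they are Lie polynomials.

Let \(\swapop(M)+\kappa\) be alternal, and take \(N=n\) and \(m=0\) in \eqref{eq:order}.  Then \([M+\kappa y^n]=\iota(\pi(\gamma)+\kappa y^n)\) is primitive.  Every pattern of ascents and descents occurs in some permutation, so \(\iota\otimes\iota\) maps the degree-\(n\) part of \(W\otimes W\) injectively into \(\cA^{(2)}\).  By \eqref{eq:iota-coproduct}, the element \(\pi(\gamma)+\kappa y^n\) is primitive for \(\Delta_*\).  Modulo commutators in \(W\), it is then a multiple of the coefficient of \(s^{-n}\) in \(\log Y(s)\).  This forces
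\begin{equation}\label{eq:kappa}
 \kappa=\frac1n(\gamma\mid x^{n-1}y).
\end{equation}
Thus \(\gamma\in\dm\) if \(n\geq3\).

For \(n=2\), write \(\gamma=c[x,y]\) and \(\gamma'=c'[x,y]\).  The sum of the coefficients of \(e_1e_2\) and \(e_2e_1\) in \([M]\) is \(-c\), \(c'\) and \(c-c'\) for \(m=0,1,2\), respectively.  All three numbers equal \(-2\kappa\), so \(c=c'=0\).

Finally, suppose that \(\gamma=0\).  By \eqref{eq:kappa}, \(M=R\gamma'\) is \(v\)-alternal.  Its value at an order is zero if the first vertex lies above the root.  By \eqref{eq:lie}, the value is zero as soon as any vertex lies above the root.  Expand \(\gamma'\) in words in \(x\) and \(z\).  On an ascending step these letters have the values \(-1\) and \(0\), and on a descending step they have the values \(0\) and \(1\).  The value of \(\gamma'\) on a path is therefore, up to sign, the coefficient of the word which records its ascents by \(x\) and its descents by \(z\).

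A word containing \(xz\) belongs to a path with a peak.  We may place this peak above all other vertices, and all vertices before the peak below all vertices after it.  Then the first vertex lies below the root and the peak lies above the root.  So the coefficient of this word vanishes.  Hence \(\gamma'\) is a combination of the words \(z^jx^{n-j}\).  These remain independent in the abelianization, in which \(\gamma'\) is zero.  Thus \(\gamma'=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:symmetral} and Theorem~\ref{thm:swap}, each \(S_{\lambda,\mu,\varphi}\) is a trigonometric bisymmetral.  It determines \(\lambda\) and \(\mu\) by \eqref{eq:length-one}.  For \(m=0\) we have \([P]=1\) and \([S_{0,\mu,\varphi}]=\iota(\pi(\varphi))\).  As \(N\) varies, this determines \(\pi(\varphi)\), and \eqref{eq:hurwitz} determines \(\varphi\).  The map in (i) is therefore injective.

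Suppose that two trigonometric bisymmetrals agree in all lengths \(<n\), where \(n\geq2\).  Multiplying their constant moulds by exponentials of \(y\), we may assume that both vanish in length one.  A nonzero constant in length at least two is not alternal, so the constant moulds then agree in all lengths \(<n\).  Consequently, the difference of the two components of length \(n\) is bialternal.

Let \(\gamma\in\dm\) have weight \(n\), and let \(\varphi\in\DMR_\mu(K)\).  By (a) in Section~\ref{sec:construction}, there is \(\varphi'\in\DMR_\mu(K)\) with \(\varphi'=\varphi+\gamma\) up to higher terms.  By Lemma~\ref{lem:psi}, the associated group-like series \(\Psi\) and \(\Psi'\) agree in degrees \(<n\), so their difference \(\gamma'\) in degree \(n\) is a Lie polynomial.  From \eqref{eq:P} we get
\begin{equation}\label{eq:variation}
 S_{\lambda,\mu,\varphi'}-S_{\lambda,\mu,\varphi}=\gamma+R\gamma'+\text{terms of length}>n.
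\end{equation}
In particular, the injective map \(M\mapsto\gamma\) of Proposition~\ref{prop:bialternal} is surjective.  This proves (ii).

Now let \(S\) be any trigonometric bisymmetral.  Define \(\lambda\) and \(\mu\) by \(S_1=\lambda-\mu h(u_1)/2\).  The set \(\DMR_\mu(K)\) is nonempty by (c), and for each of its elements \(\varphi\) the moulds \(S\) and \(S_{\lambda,\mu,\varphi}\) agree in lengths \(<2\).  Suppose that they agree in lengths \(<n\).  Their difference in length \(n\) is a bialternal, to which Proposition~\ref{prop:bialternal} attaches some \(\gamma\in\dm\).  Choose \(\varphi'\) as in \eqref{eq:variation}.  The component of length \(n\) of \(S-S_{\lambda,\mu,\varphi'}\) is a bialternal whose image in \(\dm\) is zero, and so it vanishes.  The successive series converge degree by degree to an element \(\varphi\in\DMR_\mu(K)\) with \(S=S_{\lambda,\mu,\varphi}\).  This proves (i).
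\end{proof}

By an associator with parameter \(0\) we mean an element of the graded Grothendieck--Teichm\"uller group \(\mathsf{GRT}_1\).

\begin{cor}\label{cor:associators}
Every trigonometric bisymmetral has the form \(S_{\lambda,\mu,\varphi}\) with an associator \(\varphi\) if and only if \(\grt=\dm\).  In lengths at most \(29\), every trigonometric bisymmetral agrees with one of this form.
\end{cor}

\begin{proof}
The associators with parameter \(\mu\) form a torsor under \(\mathsf{GRT}_1\) \cite{Dr}, and this is a subtorsor of \(\DMR_\mu\) \cite{Fu}.  The first assertion therefore follows from Theorem~\ref{thm:A}.  The second follows from the equality of \(\grt\) and \(\dm\) in weights at most \(29\), which was established by computer in \cite{NW}.
\end{proof}

\section{Polar parts and parity}\label{sec:polar}

Recall from \cite{Sc1} that pal is defined by \(\pal_0=1\) and
\begin{equation}\label{eq:pal}
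 (u_1+\cdots+u_r)\pal_r=\muop(\pal,\dupal)_r,
\end{equation}
where \(\dupal_0=0\) and
\[
 \dupal_r=\frac{B_r}{r!}\frac1{u_1\cdots u_r}\sum_{i=0}^{r-1}(-1)^i\binom{r-1}{i}u_{i+1}\qquad(r\geq1).
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (i), it suffices by Theorem~\ref{thm:A} to consider \(S_{\lambda,\mu,\varphi}\).  After the substitution \(u_i\mapsto\varepsilon u_i\), a word of degree \(r\) containing \(j\) letters \(y\) is \(O(\varepsilon^{j-r})\).  Hence \(e^{\lambda y}\varphi\) has polar part \(1\), and \(S_{\lambda,\mu,\varphi}\) has the same polar part as \(P\).  The operator \(R\) contributes a factor asymptotic to \(1/(\varepsilon(u_1+\cdots+u_r))\).  In the limit of \eqref{eq:P}, only the part \eqref{eq:linear-part} of \(\Psi-1\) survives, with \(x\) replaced by \(1/u\).  Its component of length \(r\) is \(\mu^r\dupal_r\).  Comparison with \eqref{eq:pal} proves (i).

For (ii), take the even rational associator \(\Phi\) and put
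\[
 \tal=S_{-1/4,\,1,\,\Phi}.
\]
Consider the algebra involution \(M^\dagger_r=(-1)^rM_r(-u_1,\ldots,-u_r)\).  It satisfies \(x^\dagger=z\), \(y^\dagger=-y\) and \((\tau M)^\dagger=\tau^{-1}M^\dagger\).  Let \(F=e^{-y/4}\Phi\).  By \eqref{eq:psi-associator} and the evenness of \(\Phi\), we have \(e^{-y/4}\psi=F^\dagger\).  Thus \(P\) is the unique solution of
\[
 FP=F^\dagger\,\tau P,\qquad P_0=1.
\]
Applying \(\dagger\) shows that \(\tau^{-1}P^\dagger\) is also a solution.  Therefore \(P^\dagger=\tau P\), and
\[
 \tal^\dagger=F^\dagger\,\tau P=FP=\tal.
\]
Finally, \eqref{eq:linear-part} and \eqref{eq:psi-associator} give \((\Phi\mid x^{2k-1}y)=B_{2k}/(2(2k)!)\).  Hence
\[
 C_\Phi=\exp\Bigl(\sum_{k\geq1}\frac{B_{2k}\,y^{2k}}{4k\,(2k)!}\Bigr)
 =\Bigl(\frac{\sinh(y/2)}{y/2}\Bigr)^{1/2},
\]
and Theorem~\ref{thm:swap} completes the proof.
\end{proof}\section{Explicit moulds in low length}\label{sec:examples}

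We write \(q_1=q(u_1)\), \(q_{12}=q(u_1+u_2)\) and so on.  Every even associator with parameter \(1\) equals \(1+[x,y]/24\) up to terms of degree at least four.  This gives
\[
 \Psi=1-\frac y2+\frac{y^2}8+\frac{[x,y]}{12}
 -\frac{y^3+[x,y^2]}{48}+\cdots .
\]
The recursion \eqref{eq:P}, simplified with \eqref{eq:tripartite}, yields
\begin{align*}
 \tal_1&=-\frac12q_1,\\
 \tal_2&=\frac1{12}q_{12}(2q_1+q_2)-\frac1{32},\\
 \tal_3&=-\frac1{24}q_1q_{12}q_3+\frac1{192}(q_1-2q_2+2q_3).
\end{align*}
The polar parts are
\[
 \pal_1=-\frac1{2u_1},\qquad
 \pal_2=\frac{u_1+2u_2}{12u_1u_2(u_1+u_2)},\qquad
 \pal_3=-\frac1{24u_1(u_1+u_2)u_3}.
\]
For the swap one finds
\[
 \til(v_1,v_2)+\til(v_2,v_1)=\til(v_1)\til(v_2)-\frac1{24},
\]
in agreement with \(C_\Phi=1+y^2/48+\cdots\).

The first nonzero bialternal of length at least two occurs in length three.  It belongs to the generator \(\gamma=[z,[x,y]]\) of \(\dm\) in weight three, for which \(\gamma'=[y,[x,y]]\).  With \(q_0=-q_{123}\), it is
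\[
 \gamma+R\gamma'=q_0q_1+q_1q_2+q_2q_3+q_3q_0-2q_0q_2-2q_1q_3,
\]
and its swap becomes alternal after adding \(1/3\).

\begin{thebibliography}{GKLLRT}

\bibitem[AET]{AET} A.~Alekseev, B.~Enriquez and C.~Torossian, \textit{Drinfeld associators, braid groups and explicit solutions of the Kashiwara--Vergne equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010), 143--189.

\bibitem[BN]{BN} D.~Bar-Natan, \textit{On associators and the Grothendieck--Teichm\"uller group I}, Selecta Math. (N.S.) \textbf{4} (1998), 183--212.

\bibitem[Bo]{Bo} O.~Bouillot, \textit{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014), 148--238.

\bibitem[CK]{CK} A.~Connes and D.~Kreimer, \textit{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. \textbf{210} (2000), 249--273.

\bibitem[Dr]{Dr} V.~G.~Drinfeld, \textit{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with \(\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\)}, Leningrad Math. J. \textbf{2} (1991), 829--860.

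\bibitem[Ec1]{Ec1} J.~\'Ecalle, \textit{The flexion structure and dimorphy: flexion units, singulators, generators, and the enumeration of multizeta irreducibles}, in: Asymptotics in dynamics, geometry and PDEs, generalized Borel summation, Vol.~II, CRM Series \textbf{12}, Ed. Norm., Pisa, 2011, 27--211.

\bibitem[Ec2]{Ec2} J.~\'Ecalle, \textit{Eupolars and their bialternality grid}, Acta Math. Vietnam. \textbf{40} (2015), 545--636.

\bibitem[En]{En} B.~Enriquez, \textit{Elliptic associators}, Selecta Math. (N.S.) \textbf{20} (2014), 491--584.

\bibitem[EF]{EF} B.~Enriquez and H.~Furusho, \textit{Double shuffle Lie algebra and special derivations}, preprint, 2025.

\bibitem[Fu]{Fu} H.~Furusho, \textit{Double shuffle relation for associators}, Ann. of Math. (2) \textbf{174} (2011), 341--360.

\bibitem[GKLLRT]{GKLLRT} I.~M.~Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~S.~Retakh and J.-Y.~Thibon, \textit{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

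\bibitem[Kaw1]{Kaw1} H.~Kawamura, \textit{A note on flexion units}, arXiv:2506.22825.

\bibitem[Kaw2]{Kaw2} H.~Kawamura, \textit{\'Ecalle's senary relation and dimorphic structures}, arXiv:2509.21252.

\bibitem[KM]{KM} H.~Kawamura and T.~Maesaka, \textit{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.

\bibitem[NW]{NW} F.~Naef and T.~Willwacher, \textit{Numerical computation of linearized KV and the Deligne--Drinfeld and Broadhurst--Kreimer conjectures}, arXiv:2508.08081.

\bibitem[Rac]{Rac} G.~Racinet, \textit{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 185--231.

\bibitem[Re]{Re} C.~Reutenauer, \textit{Free Lie algebras}, London Math. Soc. Monogr. (N.S.) \textbf{7}, Oxford University Press, 1993.

\bibitem[Sc1]{Sc1} L.~Schneps, \textit{ARI, GARI, Zig and Zag: An introduction to \'Ecalle's theory of multiple zeta values}, arXiv:1507.01534.

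\bibitem[Sc2]{Sc2} L.~Schneps, \textit{The double shuffle Lie algebra injects into the Kashiwara--Vergne Lie algebra}, arXiv:2504.14293.

\bibitem[VG]{VG} A.~N.~Varchenko and I.~M.~Gelfand, \textit{Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987), 255--270.

\end{thebibliography}
\end{document}
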